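\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\md}[2]{\langle\,{#1}^{#2}\,\rangle}
\newcommand{\EA}{\mathrm{EA}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\TSC}{\textbf{TSC}}
\newcommand{\TPL}{\textbf{TPL}}
\newcommand{\Di}{\Diamond}
\newcommand{\hs}{\heartsuit}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The logic of Turing progressions over arbitrary theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Turing--Schmerl calculus of Hermo Reyes and Joosten axiomatizes the inclusions between theories that arise from a fixed base by unions and transfinite iterations of $n$-consistency. Its language has neither variables nor negation. We determine the logic of a language that also has variables for theories and for sentences, intersections of theories, and Boolean combinations of $n$-consistency statements. The iterations may run along any natural notation system, also beyond $\eps_0$. We present a calculus, with one auxiliary family of conservativity operators, and prove it arithmetically sound and complete for this language. The logic is decidable.
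\end{abstract}

\section{Introduction}

By G\"odel's second incompleteness theorem, a sound axiomatizable theory $U$ with enough arithmetic becomes stronger when we add the statement that $U$ is consistent. Turing \cite{Tur39} proposed to repeat this step along the ordinals. Using $n$-consistency in place of consistency gives one progression $(U)_n^\alpha$ for each $n$. The relations between these progressions, found by Schmerl \cite{Sch79} and generalized by Beklemishev \cite{Bek03}, underlie ordinal analysis by iterated reflection.

Hermo Reyes and Joosten \cite{HJ16} described such relations by a modal logic, the Turing--Schmerl calculus $\TSC$. Its formulas are built from $\top$ by conjunction and ordinal modalities $\md{n}{\alpha}$, and each of them names an extension of $\EA^+$. Their main theorem says that $\TSC$ derives exactly the provable inclusions between these theories. The original bound $\alpha<\eps_0$ was later replaced by an arbitrary recursive $\eps$-number (see \cite{HJ18}).

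Having no variables, $\TSC$ cannot state laws that hold for progressions over every theory. For instance, $(U)^1_1+(\EA^+)^1_2$ contains $(U)_0^{\omega^\omega}$ for every $U$. We shall see that this does not follow from the axioms of $\TSC$ even if variables are allowed in them.

Several related logics do have variables. Japaridze's $\textbf{GLP}$ \cite{Jap88,Ign93a} and the reflection calculus \cite{Das12,Bek14} treat all the notions of $n$-consistency, but have no transfinite iterations of them. The logics of \cite{Bek91} treat provability in the stages of the ordinary consistency progression over one fixed theory. Closest to our work is Beklemishev's strictly positive calculus $\textbf{RC}^\nabla$ \cite{Bek18}, which has operators for partial conservativity. He shows that it can express the iterations below $\eps_0$ and that its variable-free fragment is arithmetically complete, and he notes that longer notation systems are beyond its scope.

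In this paper we allow variables, Boolean connectives, all levels $n$ and all ordinals of the notation system at the same time. Our main result, Theorem \ref{main}, is that a calculus $\TPL$ derives exactly the inclusions in this language that are provable under every arithmetical interpretation. These are also the inclusions that are true under every interpretation, and they form a decidable set. The sequents of $\TSC$ are the variable-free, strictly positive special case.

The proof is a Solovay construction \cite{Sol76}, organized level by level as in the completeness proofs for $\textbf{GLP}$ \cite{Jap88,Bek11}. To obtain conservativity we use additional moves whose proofs are bounded in terms of an earlier move. This idea comes from the work on logics of conservativity, interpolability and tolerance \cite{Jap94,Ign93b,JJ98}. Two further devices are needed. The base theory cannot compare witnesses for $\Sigma_{n+1}$-sentences, so we replace witness comparison by a waiting procedure (Lemma \ref{selection}). Also, Schmerl's formula does not simplify exponents that are $\eps$-numbers, and we handle those by a special kind of leaf in the countermodel.

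\medskip
The paper is arranged as follows. Section \ref{sec:prog} collects the arithmetical background. Sections \ref{sec:lang} and \ref{sec:calc} introduce the language and the calculus. In Section \ref{sec:nf} we eliminate all ordinal modalities except for some constants. Soundness is proved in Section \ref{sec:sound}, and completeness and decidability in Section \ref{sec:compl}. Section \ref{sec:misc} returns to $\TSC$ and states the limits of the result.

\section{Turing progressions}\label{sec:prog}

Let $\EA$ be elementary arithmetic and let $\EA^+$ be $\EA$ plus the totality of superexponentiation. We fix a sound, elementary presented extension $T$ of $\EA^+$ whose axioms are, verifiably in $\EA^+$, $\Pi_2$-sentences. The case considered in \cite{HJ16} is $T=\EA^+$, there with a symbol for superexponentiation. From now on \emph{provably} means provably in $T$.

\subsection{Arithmetical preliminaries}

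A \emph{theory} is given by an elementary formula defining its axioms, and these always include the axioms of $T$. We write $U\subseteq V$ for the sentence $\forall x\,(\Box_U x\to\Box_V x)$, and $U\equiv V$ for mutual inclusion. The union of two theories is $U+V$. Their intersection $U\cap V$ is axiomatized by the disjunctions of an axiom of $U$ and an axiom of $V$.

The theory $\Pi_{n+1}(U)$ is $T$ together with the $\Pi_{n+1}$-theorems of $U$, presented by Craig's trick. Provably, its theorems are the sentences that follow over $T$ from a single $\Pi_{n+1}$-theorem of $U$ (see \cite[Section 2]{Bek18}).

The sentence $\Con_n(U)$ says that $U$ is consistent with every true $\Pi_n$-sentence. If it fails, we call $U$ \emph{$n$-inconsistent}. The following facts are standard; see \cite{Bek05}, and \cite[Section I.2]{HP} for the last clause of Item \ref{f:ind}.

\begin{lemma}\label{facts}
For each $n$ the following hold provably.
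\begin{enumerate}
\item\label{f:rfn} $\Con_n(U)$ is a $\Pi_{n+1}$-sentence. It is equivalent to the truth of all $\Sigma_n$-theorems of $U$, and to the truth of all $\Pi_{n+1}$-theorems of $U$. It implies $\Con_k(V)$ for $k\le n$ and $V\subseteq U$.
\item\label{f:add} $\Con_n(U\cap V)\leftrightarrow \Con_n(U)\vee\Con_n(V)$.
\item\label{f:sigma} $\sigma(x)\wedge\Con_n(U)\to\Con_n(U+\sigma(\dot x))$ for each formula $\sigma\in\Sigma_{n+1}$.
\item\label{f:godel} $\Con_n(U)\to\Con_n(U+\neg\Con_n(U))$.
\item\label{f:small} For every $x$, the theory $U$ proves: if $\overline x$ is a $U$-proof of a $\Sigma_n$- or $\Pi_n$-sentence, then that sentence is true. The proof is an elementary function of $x$.
\item\label{f:ind} $\Con_{n+1}(T)$ implies $\mathrm I\Sigma_n$, and hence induction for formulas built from $\Sigma_n$-formulas by connectives and bounded quantifiers.
\end{enumerate}
\end{lemma}

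\subsection{Smooth Turing progressions}

Fix an $\eps$-number $\Lambda$ with an elementary notation system. We assume that the order $\prec$, addition and $\alpha\mapsto\omega^\alpha$ are elementary, with their basic properties provable in $\EA^+$. All ordinals below are less than $\Lambda$, and we identify them with their notations. The smooth progressions are defined, by the fixed point theorem, so that provably
\[
(U)_n^\alpha\equiv U+\{\Con_n((U)_n^\beta):\beta\prec\alpha\}.
\]
Their properties are proved by \emph{reflexive induction}: if $T$ proves the sentence $\forall\alpha\,(\Box_T\forall\beta{\prec}\dot\alpha\,F(\beta)\to F(\alpha))$, then it proves $\forall\alpha\,F(\alpha)$. We use the following results from \cite{Bek95,Bek03}; see also \cite[Section 6]{HJ16}.

\begin{lemma}\label{progfacts}
\begin{enumerate}
\item\label{p:single} Provably, if $\alpha\succ0$, then each theorem of $(U)_n^\alpha$ follows over $U$ from $\Con_n((U)_n^\beta)$ for a single $\beta\prec\alpha$.
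\item\label{p:mon} If provably $U\subseteq V$, then provably $(U)_n^\alpha\subseteq(V)_n^\alpha$.
\item\label{p:add} Provably $(U)_n^{\alpha+\beta}\equiv((U)_n^\alpha)_n^\beta$.
\item\label{p:sigma} Provably $(U+\sigma)_n^\alpha\equiv(U)_n^\alpha+\sigma$, for each sentence $\sigma\in\Sigma_{n+1}$.
\end{enumerate}
\end{lemma}

\begin{proposition}[Schmerl's formula, {\cite[Theorem 3]{Bek03}}]\label{schmerl}
Let $V$ be axiomatized by $\Pi_{n+2}$-sentences and let $\alpha\succ0$. Provably in $\EA^+$, the theories $(V)_{n+1}^\alpha$ and $(V)_n^{\omega^\alpha}$ have the same $\Pi_{n+1}$-theorems.
\end{proposition}

The indices in \cite{Bek03} are shifted by one, since level $n$ there refers to $\Pi_n$-reflection, which is our $\Con_{n-1}$.

\section{A modal language with variables}\label{sec:lang}

An infinitely axiomatized theory has no negation in general. We therefore single out the formulas that denote sentences. There are sentence variables $p,q,\dots$ and theory variables $X,Y,\dots$.

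\begin{definition}
The \emph{sentential formulas} $A$ and the \emph{formulas} $\varphi$ are given by
\begin{align*}
A&::=\top\mid p\mid\neg A\mid A\wedge A\mid A\vee A\mid\Di_n\varphi,\\
\varphi&::=A\mid X\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\md n\alpha\varphi\mid\nabla_n\varphi,
\end{align*}
where $n<\omega$ and $\alpha<\Lambda$. We write $\bot$ for $\neg\top$. The \emph{language of Turing progressions} consists of the formulas without $\nabla$.
\end{definition}

The operators $\nabla_n$ are those of \cite{Bek18}. They are auxiliary here, and let us state Schmerl's formula as an axiom.

\begin{definition}
An \emph{arithmetical interpretation} $*$ assigns a sentence to each sentence variable and a theory to each theory variable. On sentential formulas it commutes with $\top$ and the Boolean connectives, and $(\Di_n\varphi)^*=\Con_n(\varphi^*)$. A sentence $A^*$ is identified with the theory $T+A^*$. For the other formulas,
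\begin{align*}
(\varphi\wedge\psi)^*&=\varphi^*+\psi^*,&(\varphi\vee\psi)^*&=\varphi^*\cap\psi^*,\\
(\md n\alpha\varphi)^*&=(\varphi^*)_n^\alpha,&(\nabla_n\varphi)^*&=\Pi_{n+1}(\varphi^*).
\end{align*}
\end{definition}

The two readings of $A\wedge B$ and of $A\vee B$ are provably equivalent. As in \cite{HJ16}, a \emph{sequent} $\varphi\vdash\psi$ is read as $\psi^*\subseteq\varphi^*$.

\section{The calculus}\label{sec:calc}

We write $\varphi\equiv\psi$ for the two sequents $\varphi\vdash\psi$ and $\psi\vdash\varphi$. The symbol $\hs$ stands for either $\Di$ or $\nabla$, with the same choice throughout a sequent.

\begin{definition}
The \emph{Turing progression logic} $\TPL$ has the following axioms and rules.

\smallskip\noindent Axioms:
\begin{enumerate}
\item\label{a:lat} $\varphi\vdash\varphi$, \ $\varphi\vdash\top$, \ $\bot\vdash\varphi$, \ $\varphi_1\wedge\varphi_2\vdash\varphi_i$, \ $\varphi_i\vdash\varphi_1\vee\varphi_2$, \ and\\
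$\varphi\wedge(\psi\vee\chi)\vdash(\varphi\wedge\psi)\vee(\varphi\wedge\chi)$;
\item\label{a:neg} $\top\vdash A\vee\neg A$ and $A\wedge\neg A\vdash\bot$, for sentential $A$;
\item\label{a:norm} $\hs_n\bot\vdash\bot$ and $\hs_n(\varphi\vee\psi)\vdash\hs_n\varphi\vee\hs_n\psi$;
\item\label{a:lob} $\Di_n\varphi\vdash\Di_n(\varphi\wedge\neg\Di_n\varphi)$;
\item\label{a:rc} $\hs_{n+1}\varphi\vdash\hs_n\varphi$, \ $\varphi\vdash\nabla_n\varphi$, \ $\Di_n\varphi\vdash\nabla_n\varphi$, \ $\nabla_n\hs_n\varphi\vdash\hs_n\varphi$, \ and\\ $\Di_n\nabla_n\varphi\vdash\Di_n\varphi$;
\item\label{a:push} $\nabla_n\varphi\wedge\nabla_k\psi\vdash\nabla_n(\varphi\wedge\nabla_k\psi)$, for $k<n$;
\item\label{a:add} $\md n0\varphi\equiv\varphi$, \ $\md n1\varphi\equiv\varphi\wedge\Di_n\varphi$, \ $\md n{\alpha+\beta}\varphi\equiv\md n\beta\md n\alpha\varphi$;
\item\label{a:low} $\md n\alpha\Di_k\varphi\equiv\md n\alpha\top\wedge\Di_k\varphi$, for $k<n$;
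\item\label{a:sch} $\md n{\omega^{1+\alpha}}\varphi\equiv\varphi\wedge\nabla_n\md{(n+1)}\alpha\Di_{n+1}\varphi$.
\end{enumerate}
Rules:
\begin{enumerate}
\item from $\varphi\vdash\psi$ and $\psi\vdash\chi$ infer $\varphi\vdash\chi$;
\item from $\chi\vdash\varphi$ and $\chi\vdash\psi$ infer $\chi\vdash\varphi\wedge\psi$;
\item from $\varphi\vdash\chi$ and $\psi\vdash\chi$ infer $\varphi\vee\psi\vdash\chi$;
\item from $\varphi\vdash\psi$ infer $\hs_n\varphi\vdash\hs_n\psi$ and $\md n\alpha\varphi\vdash\md n\alpha\psi$.
\end{enumerate}
\end{definition}

Axioms \ref{a:rc} and \ref{a:push} are taken from $\textbf{RC}^\nabla$, and the last part of Axiom \ref{a:add} is the co-additivity axiom of $\TSC$. Modulo $\equiv$, the formulas form a bounded distributive lattice in which $\neg A$ is the complement of $A$. In particular, equivalent formulas may be substituted for one another whenever the result is well formed.

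\begin{proposition}\label{derived}
The following are derivable for $k\le n$.
\begin{enumerate}
\item\label{d:abs} $\nabla_n\hs_k\varphi\vdash\hs_k\varphi$, \ $\Di_n\hs_k\varphi\vdash\hs_k\varphi$, \ and $\nabla_k\nabla_n\varphi\equiv\nabla_k\varphi$;
\item\label{d:strong} $\Di_n\nabla_k\varphi\vdash\Di_k\varphi$;
\item\label{d:neg} $\Di_k\varphi\wedge\nabla_n\neg\Di_k\varphi\vdash\bot$, if $k<n$;
\item\label{d:infl} $\md n\alpha\varphi\vdash\varphi$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first two items follow from Axiom \ref{a:rc}. Since $\Di_k\varphi\equiv\nabla_k\Di_k\varphi$, Axiom \ref{a:push} shows that the left side of Item \ref{d:neg} entails $\nabla_n\bot$. For Item \ref{d:infl}, write $\alpha$ in Cantor normal form and use Axioms \ref{a:add} and \ref{a:sch}.
\end{proof}

\begin{definition}
A formula or sequent is \emph{guarded} if $\theta\vdash\Di_{n+1}\top$ is derivable for each of its subformulas $\nabla_n\theta$.
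\end{definition}

Every sequent in the language of Turing progressions is trivially guarded.

\section{Normal forms}\label{sec:nf}

Axiom \ref{a:sch} lowers an exponent at the price of raising the base, unless the exponent is an $\eps$-number. In that case we shall move the modality onto $\top$. For an $\eps$-number $\eps$ put $K^N_\eps:=\md N\eps\top$. We call these formulas \emph{constants}, and we also put $K_0^N:=\top$.

\begin{lemma}\label{epsilon}
If $\eps$ is an $\eps$-number and $N\ge n+2$, then
\[
\md n\eps\varphi\equiv\varphi\wedge\nabla_n(K^N_\eps\wedge\Di_{n+1}\varphi).
\]
\end{lemma}

\begin{proof}
Let $B=\Di_{n+1}\varphi$. As $\omega^{1+\eps}=\eps$, Axiom \ref{a:sch} gives $\md n\eps\varphi\equiv\varphi\wedge\nabla_n\md{(n+1)}\eps B$. Let $m\ge n+1$. Then $\Di_{m+1}B\vdash B$, so $\Di_{m+1}B\equiv\md{(m+1)}1B$. Axioms \ref{a:sch} and \ref{a:add}, together with $\nabla_mB\vdash B$, now give
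\[
\md m\eps B\equiv B\wedge\nabla_m\md{(m+1)}{1+\eps}B\equiv\nabla_m\md{(m+1)}\eps B.
\]
Hence $\nabla_n\md m\eps B\equiv\nabla_n\md{(m+1)}\eps B$. We raise $m$ to $N$ in this way and apply Axiom \ref{a:low}.
\end{proof}

\begin{definition}
A guarded formula is \emph{$N$-reduced} if ordinal modalities occur in it only as constants $K^N_\eps$, and $n+1<N$ for all its operators $\Di_n$ and $\nabla_n$.
\end{definition}

\begin{theorem}\label{reduced}
Let $\varphi$ be guarded. For all sufficiently large $N$ there is an $N$-reduced formula equivalent to $\varphi$, which is sentential if $\varphi$ is.
\end{theorem}

\begin{proof}
Call $\varphi$ reducible if the conclusion holds. Variables and $\top$ are reducible. Reducibility is preserved by the Boolean connectives, by $\Di_n$, and by $\nabla_n$ when its argument entails $\Di_{n+1}\top$.

It remains to show, by induction on $\alpha$, that $\md n\alpha\varphi$ is reducible for all $n$ and all reducible $\varphi$. If $\alpha\le1$, or if $\alpha$ is a sum of two smaller ordinals, use Axiom \ref{a:add}. If $\alpha=\omega^{1+\beta}$ with $\beta<\alpha$, use Axiom \ref{a:sch}. Otherwise $\alpha$ is an $\eps$-number and Lemma \ref{epsilon} applies. In the last two cases the argument of the new operator $\nabla_n$ entails $\Di_{n+1}\top$.
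\end{proof}

\begin{lemma}\label{constants}
Let $\eps$ be an $\eps$-number and put $\kappa=\md{(N+1)}\eps\Di_{N+1}\top$. Then $K^N_\eps\equiv\nabla_N\kappa$. If $\delta<\eps$ is $0$ or an $\eps$-number, then $K^N_\eps\vdash\Di_NK^N_\delta$ and $\Di_NK^N_\delta\vdash K^N_\delta$.
\end{lemma}

\begin{proof}
The first claim is Axiom \ref{a:sch}. The second follows from $\eps=\delta+1+\eps$. The third is trivial for $\delta=0$, and otherwise follows from the first claim for $\delta$ and Proposition \ref{derived}.\ref{d:abs}.
\end{proof}

\section{Arithmetical soundness}\label{sec:sound}

\begin{theorem}[Soundness]\label{sound}
If $\varphi\vdash\psi$ is derivable in $\TPL$, then provably $\psi^*\subseteq\varphi^*$, for every interpretation $*$.
\end{theorem}

\begin{proof}
We use induction on the derivation. Axioms \ref{a:lat} and \ref{a:neg} and the first three rules are formalized propositional logic. The last rule follows from Lemmas \ref{facts}.\ref{f:rfn} and \ref{progfacts}.\ref{p:mon} and the definition of $\Pi_{n+1}(U)$.

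Axiom \ref{a:norm} for $\Di$ follows from Lemma \ref{facts}.\ref{f:add}. For $\nabla$, a sentence that follows both from a $\Pi_{n+1}$-theorem $\pi$ of $U$ and from a $\Pi_{n+1}$-theorem $\pi'$ of $V$ follows from the $\Pi_{n+1}$-theorem $\pi\vee\pi'$ of $U\cap V$. Axiom \ref{a:lob} is Lemma \ref{facts}.\ref{f:godel}.

The soundness of Axioms \ref{a:rc} and \ref{a:push} is proved in \cite{Bek18}. The former follows from Lemma \ref{facts}.\ref{f:rfn}. The latter holds because $\pi'\to\pi$ is $\Pi_{n+1}$ when $\pi'\in\Pi_n$ and $\pi\in\Pi_{n+1}$. Axioms \ref{a:add} and \ref{a:low} follow from the definition of the progressions and Lemma \ref{progfacts}.

For Axiom \ref{a:sch}, let $U=\varphi^*$ and $V=\Pi_{n+2}(U)$. We first show by reflexive induction that, provably for all $\beta$, the theories $(U)_n^\beta$ and $(V)_n^\beta$ have the same $\Pi_{n+1}$-theorems. The case $\beta=0$ and the inclusion of $(V)_n^\beta$ in $(U)_n^\beta$ are clear. Let $\beta\succ0$ and let $\pi$ be a $\Pi_{n+1}$-theorem of $(U)_n^\beta$. Then $U$ proves $\Con_n((U)_n^\delta)\to\pi$ for some $\delta\prec\beta$. This sentence is $\Pi_{n+2}$, so $V$ proves it too. By the reflexive induction hypothesis, $T$ proves $\Con_n((V)_n^\delta)\to\Con_n((U)_n^\delta)$. Hence $(V)_n^\beta$ proves $\pi$.

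Now put $\gamma=\omega^{1+\alpha}$. The theory $(U)_n^\gamma$ extends $U$ by $\Pi_{n+1}$-sentences. So Proposition \ref{schmerl} gives, provably,
\[
(U)_n^\gamma\equiv U+\Pi_{n+1}\big((V)_n^\gamma\big)\equiv U+\Pi_{n+1}\big((V)_{n+1}^{1+\alpha}\big).
\]
Finally, $(V)^1_{n+1}\equiv T+\Con_{n+1}(U)$ by Lemma \ref{facts}.\ref{f:rfn}. Therefore $(V)_{n+1}^{1+\alpha}\equiv(T+\Con_{n+1}(U))_{n+1}^\alpha$, as required.
\end{proof}

\section{Arithmetical completeness}\label{sec:compl}

We fix a guarded sequent $\varphi\vdash\psi$ that is not derivable, and construct an interpretation that refutes it. By Theorems \ref{reduced} and \ref{sound} we may assume that $\varphi$ and $\psi$ are $N$-reduced for some $N\ge1$. We write $K_\eps$ for $K_\eps^N$ and regard the constants as atomic formulas.

Let $\Phi$ be the least set that contains $\varphi$ and $\psi$, is closed under subformulas, and contains $\Di_k\theta$ and $\Di_{k+1}\top$ whenever it contains $\nabla_k\theta$. It is finite, and all its operators $\Di_n$ and $\nabla_n$ have $n<N$.

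\subsection{A finite tree}

A \emph{filter} is a set of formulas that contains $\top$ and is closed under $\wedge$ and under derivable consequence. It is \emph{prime} if it omits $\bot$ and contains a disjunct of each of its disjunctions. For prime filters $\Gamma$ and $\Delta$ put
\begin{align*}
\Gamma R_n\Delta\ &:\Longleftrightarrow\ \Di_n\chi\in\Gamma\text{ for all }\chi\in\Delta,\\
\Gamma S_n\Delta\ &:\Longleftrightarrow\ \nabla_n\chi\in\Gamma\text{ for all }\chi\in\Delta.
\end{align*}
Note that $R_n\subseteq S_n$.

\begin{lemma}\label{canonical}
Let $\Gamma$ and $\Delta$ be prime filters and let $k\le n$.
\begin{enumerate}
\item\label{c:ex} If $\Di_n\chi\in\Gamma$, then $\chi$ belongs to some $R_n$-successor of $\Gamma$. The same holds for $\nabla_n$ and $S_n$.
\item\label{c:up} If $\Gamma S_n\Delta$ and $\hs_k\chi\in\Delta$, then $\hs_k\chi\in\Gamma$.
\item\label{c:same} If $\Gamma S_n\Delta$ and $k<n$, then $\Gamma$ and $\Delta$ contain the same formulas $\Di_k\chi$.
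\item\label{c:strong} If $\Gamma R_n\Delta$ and $\nabla_k\chi\in\Delta$, then $\Di_k\chi\in\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Axiom \ref{a:norm}, the set $\{\eta:\hs_n\eta\notin\Gamma\}$ is an ideal. So Item \ref{c:ex} follows from the prime filter theorem for distributive lattices. The other items follow from Proposition \ref{derived}.
\end{proof}

\begin{lemma}\label{residual}
Let $\eps$ be an $\eps$-number and let $\Gamma$ be a prime filter containing $K_\eps$. There is a prime filter $\Gamma^\circ$ such that
\begin{enumerate}
\item $\Gamma R_N\Gamma^\circ$;
\item\label{r:lim} $\nabla_N(\gamma\wedge K_\eps)\in\Gamma$ for all $\gamma\in\Gamma^\circ$;
\item\label{r:below} $K_\delta\in\Gamma^\circ$ for all $\eps$-numbers $\delta<\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa$ be as in Lemma \ref{constants}, and choose $\Delta\ni\kappa$ with $\Gamma S_N\Delta$. Then $\Delta$ contains $K_\eps$ and $\Di_{N+1}\top$, so there is $\Gamma^\circ$ with $\Delta R_{N+1}\Gamma^\circ$.

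Let $\gamma\in\Gamma^\circ$. Then $\Di_N\gamma\in\Delta$. Since $K_\eps\equiv\nabla_N\kappa$, Axiom \ref{a:push} gives $\nabla_{N+1}(\gamma\wedge K_\eps)\in\Delta$, and hence $\nabla_N(\gamma\wedge K_\eps)\in\Delta$. The formulas $\Di_N\gamma$ and $\nabla_N(\gamma\wedge K_\eps)$ pass to $\Gamma$ by Lemma \ref{canonical}.\ref{c:up}. Finally, $\Di_NK_\delta\in\Delta$, so $\Di_NK_\delta\in\Gamma^\circ$ by Lemma \ref{canonical}.\ref{c:same}, and thus $K_\delta\in\Gamma^\circ$.
\end{proof}

We now define a tree with root $o$. Each node $v$ has a \emph{level} $\ell(v)\le N$, with $\ell(o)=0$. Each node $v\ne o$ is \emph{strong}, \emph{weak} or \emph{residual}, and is labelled by a prime filter $\Gamma_v$. Each strong or weak node also has a \emph{task} $\theta_v\in\Phi\cap\Gamma_v$. For such a node, $\eps(v)$ is the largest $\eps$ with $K_\eps\in\Phi\cap\Gamma_v$, or $0$ if there is none.

The root has one child $r$. It is strong, of level $0$, with task $\varphi$, and $\Gamma_r$ contains $\varphi$ but not $\psi$. A strong or weak node $u$ has the following children.
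\begin{itemize}
\item For each $\Di_n\chi\in\Phi\cap\Gamma_u$ with $n\ge\ell(u)$, a strong child $v$ of level $n$ with task $\chi$, such that $\Gamma_uR_n\Gamma_v$ and $\Di_n\chi\notin\Gamma_v$. It exists by Axiom \ref{a:lob}.
\item For each subformula $\nabla_n\chi$ of $\theta_u$ with $\nabla_n\chi\in\Gamma_u$ and $n\ge\ell(u)$, a weak child $v$ of level $n$ with task $\chi$, such that $\Gamma_uS_n\Gamma_v$.
\item If $\eps(u)>0$, a residual child $u^\circ$ of level $N$, labelled as in Lemma \ref{residual} for $\Gamma_u$ and $\eps(u)$.
\end{itemize}
Residual nodes have no children.

The tree is finite. Indeed, it is finitely branching, and levels do not decrease along a branch. On an infinite branch the level would eventually be a constant $n$. From there on, the set of formulas $\Di_n\chi\in\Phi\cap\Gamma_v$ never grows, and it shrinks at each strong node. So eventually all nodes would be weak, which is impossible because their tasks get shorter.

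\medskip
We use the following notation. The set $\Cone_n(u)$ consists of $u$, its children of level at least $n$, and all their descendants. The node $v|n$ is the last node of level at most $n$ on the path from $o$ to $v$. For strong or weak $v$, the node $b(v)$ is the last strong node on that path. In both cases the path includes $v$.

A proper descendant $v$ of $u$ is \emph{visible from $u$} if some node after $u$ on the path to $v$, possibly $v$ itself, is not weak. For such $v$, with parent $w$, we define a filter $F_u(v)\supseteq\Gamma_v$. If $w$ is not visible from $u$, then $F_u(v)=\Gamma_v$. Otherwise $F_u(v)$ is generated by
\[
\Gamma_v\cup\{\nabla_k\eta:k<\ell(v),\ \eta\in F_u(w)\},
\]
together with $K_{\eps(w)}$ if $v$ is residual. This filter will be an upper bound for the theories that, seen from $u$, are compatible with $v$.

\begin{lemma}\label{visible}
Let $a\ne o$ be $u$ or a descendant of $u$. Let $v\in\Cone_k(a)$ be visible from $u$ and let $\chi\in F_u(v)$. If $a$ is visible from $u$, then $\nabla_k\chi\in F_u(a)$. Otherwise $\Di_k\chi\in\Gamma_a$.
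\end{lemma}

\begin{proof}
First let $c$ be a child, of level $m$, of a visible node $w$. We claim that $\xi\in F_u(c)$ implies $\nabla_m\xi\in F_u(w)$. There are $\gamma$ and $\eta\in F_u(w)$ with $\gamma\wedge\nabla_{m-1}\eta\vdash\xi$, where the second conjunct is omitted if $m=0$. Here $\gamma$ is a member of $\Gamma_c$, conjoined with $K_{\eps(w)}$ if $c$ is residual. We have $\nabla_m\gamma\in\Gamma_w$, using Lemma \ref{residual}.\ref{r:lim} in the residual case. Also $\nabla_{m-1}\eta\in F_u(w)$. So Axiom \ref{a:push} gives the claim.

Suppose that $a$ is visible. We start from $\nabla_k\chi\in F_u(v)$ and apply the claim along the path from $v$ back to $a$. This yields $\nabla_k\chi\in F_u(a)$, because $\nabla_m\nabla_k\chi\vdash\nabla_k\chi$ for $m\ge k$.

If $a$ is not visible, let $c$ be the first visible node on the path from $a$ to $v$. The same argument gives $\nabla_k\chi\in F_u(c)=\Gamma_c$. The node $c$ is not weak, so Items \ref{c:strong} and \ref{c:up} of Lemma \ref{canonical} give $\Di_k\chi\in\Gamma_a$.
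\end{proof}

\subsection{Tests}

Let $P$ be a $\Pi_{n+1}$-sentence. If $n>0$, write it as $\forall x\exists y\,D(x,y)$ with $D\in\Pi_{n-1}$, and put
\[
C(x):=\exists y\,\forall x'{\le}x\ D(x',(y)_{x'}).
\]
If $n=0$, write it as $\forall x\,D(x)$ with $D$ bounded, and put $C(x):=\forall x'{\le}x\,D(x')$. We call $\forall x\,C(x)$ the \emph{$n$-test} for $P$. The formula $C$ is $\Sigma_n$ and provably closed downwards. The test implies $P$, and the converse follows from $\mathrm I\Sigma_n$.

For $\Con_n(U)$ we always use the following form. If $n>0$, then $D(x,y)$ says that if $x$ is a $U$-proof of a $\Sigma_n$-sentence, then $y$ witnesses its truth. If $n=0$, then $D(x)$ says that $x$ is not a $U$-proof of a contradiction.

\begin{lemma}\label{clock}
Let $\forall x\,C(x)$ be the $n$-test for $\Con_n(U)$. Provably:
\begin{enumerate}
\item\label{k:yes} the test is equivalent to $\Con_n(U)$, and it implies the $n$-consistency of $U+\{C(\overline x):x\in\mathbb N\}$;
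\item\label{k:no} if the test fails, there are a number $t$ and a true $\Pi_n$-sentence $\pi$ such that $T+\pi$ proves $\forall x\,(C(x)\to x<\overline t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{facts}.\ref{f:small}, the theory $U$ proves $C(\overline x)$ for every $x$: we collect the witnesses for the finitely many $x'\le x$. So $\Con_n(U)$ implies $C(x)$ for all $x$. A proof from $U+\{C(\overline x):x\in\mathbb N\}$ can be turned into a proof from $U+C(\overline x)$ for a single $x$. Lemma \ref{facts}.\ref{f:sigma} now gives Item \ref{k:yes}.

If the test fails, then $\Con_n(U)$ fails. Take a counterexample $t$ and let $\pi$ be $\forall y\,\neg D(\overline t,y)$, or $\neg D(\overline t)$ if $n=0$.
\end{proof}

Call a sentence $H$ \emph{almost $\Sigma_{n+1}$} if there is $\sigma\in\Sigma_{n+1}$ such that provably $\sigma\to H$ and $H\wedge\Con_n(T)\to\sigma$. These sentences are closed under conjunction, and their class grows with $n$.

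\begin{lemma}\label{almost}
Let $H$ be almost $\Sigma_{k+1}$ and let $n\le k$. Provably:
\begin{enumerate}
\item\label{al:in} $H\wedge\Con_k(U)\to\Con_k(U+H)$;
\item\label{al:cons} if $U$ proves $\Con_k(T)$ and $U+H$ is $n$-inconsistent, then $\Pi_{k+1}(U)+H$ is $n$-inconsistent.
\end{enumerate}
\end{lemma}

\begin{proof}
Item \ref{al:in} follows from Lemma \ref{facts}.\ref{f:sigma} applied to $\sigma$. For Item \ref{al:cons}, let $U$ prove $\neg(H\wedge\pi)$ with $\pi$ a true $\Pi_n$-sentence. Then $\neg(\sigma\wedge\pi)$ and $\Con_k(T)$ are $\Pi_{k+1}$-theorems of $U$. Together they imply $\neg(H\wedge\pi)$.
\end{proof}

The next lemma selects one failed test from a list. It does not assume that a failed test has a least counterexample, which $T$ need not prove.

\begin{lemma}\label{selection}
From $n$-tests $P_0,\dots,P_{k-1}$ one can write down almost $\Sigma_{n+1}$ sentences $Q_0,\dots,Q_{k-1}$ such that, provably, the $Q_i$ are pairwise incompatible, $Q_i\to\neg P_i$ for each $i$, and $\bigvee_iQ_i\vee\bigwedge_iP_i$.
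\end{lemma}

\begin{proof}
For $n=0$ we select the test with the least counterexample, breaking ties by the index. So let $n>0$ and write $P_i$ as $\forall x\exists y\,W_i(x,y)$. Here $W_i\in\Pi_{n-1}$, and $W_i(x,y)$ implies $W_i(x',y)$ for $x'\le x$.

A \emph{run} is a sequence $0=s_0<s_1<\dots<s_j$ such that, for each $l<j$, the number $s_{l+1}-s_l-1$ is the least $y$ with $W_{l\bmod k}(s_l,y)$. The run \emph{halts at} $i$ if $i=j\bmod k$ and $\forall y\,\neg W_i(s_j,y)$. Being a run is a $\Pi_n$ property, so the sentence $\sigma_i$ saying that some run halts at $i$ is $\Sigma_{n+1}$. Clearly $\sigma_i\to\neg P_i$.

Two runs cannot differ at a common position. For by bounded induction there would be a first such position, and this contradicts the minimality of $y$. Since a halting run has no proper extension, the $\sigma_i$ are provably pairwise incompatible.

Now assume $\Con_n(T)$, and assume that $\forall y\,\neg W_i(x,y)$ for some $i$ and $x$. Being a run is expressed from $\Sigma_{n-1}$-formulas by connectives and bounded quantifiers. The runs with $s_j\le x$ have codes bounded in terms of $x$. So by Lemma \ref{facts}.\ref{f:ind} there is a longest one, and moreover every run that does not halt can be extended by one entry. Extend the longest one as long as possible. The new entries exceed $x$, so the run halts at the latest when the turn of $i$ comes, that is, after at most $k$ extensions.

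Thus $\Con_n(T)\to\bigvee_i\sigma_i\vee\bigwedge_iP_i$. It follows that the sentences
\[
Q_i:=\sigma_i\vee\Big(\bigwedge_{j<k}\neg\sigma_j\wedge\bigwedge_{j<i}P_j\wedge\neg P_i\Big)
\]
have the required properties.
\end{proof}

\subsection{The Solovay sentences}

We define sentences $L_v$, one for each node, by the simultaneous fixed point theorem. To each $v\ne o$ we attach a $\Pi_{\ell(v)+1}$-sentence $P_v$.
\begin{itemize}
\item If $v$ is strong of level $n$, then $P_v=\forall x\,C_v(x)$ is the $n$-test for $\Con_n(T+L_v)$.
\item If $v$ is weak of level $n$, then $P_v$ is the $n$-test for the following sentence $\rho_v$: for all $x$ with $C_{b(v)}(x)$, if $x$ is a proof in $T+L_v$ of a $\Pi_{n+1}$-sentence, then that sentence is true. It is $\Pi_{n+1}$ because $\ell(b(v))\le n$.
\item If $v=w^\circ$, then $P_v$ is $\forall\delta{\prec}\eps(w)\,\big(C_{b(w)}(\delta)\to\Con_N((T)_N^\delta)\big)$.
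\end{itemize}
For each node $u$ and each $n<N$, apply Lemma \ref{selection} to the tests of the children $v$ of $u$ of level $n$. This gives sentences $Q_v$. For residual $v$ put $Q_v:=\neg P_v$. Now let $H_o:=\top$ and
\begin{align*}
H_u^n&:=H_u\wedge\bigwedge\{P_v:v\text{ is a child of }u,\ \ell(v)<n\},\\
H_v&:=H_u^{\ell(v)}\wedge Q_v\qquad\text{for each child }v\text{ of }u.
\end{align*}
These sentences refer to the $L_v$ only through their G\"odel numbers. So we can choose the $L_v$ such that provably $L_v\leftrightarrow H_v^{N+1}$.

Informally, we walk from the root. At each node we find the lowest level at which the test of some child fails, and move to the selected child. Then $H_v$ says that the walk reaches $v$, and $L_v$ says that it ends there.

\begin{lemma}\label{partition}
Provably, exactly one $L_v$ holds, and $H_u^n\leftrightarrow\bigvee\{L_v:v\in\Cone_n(u)\}$ for $n\le N+1$. If $\ell(u)\le n\le N$, then $H_u^n$ is almost $\Sigma_{n+1}$.
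\end{lemma}

\begin{proof}
For $n\le N$, the sentence $H_u^n$ is the exclusive disjunction of $H_u^{n+1}$ and the sentences $H_v$ for the children $v$ of level $n$. The first two claims follow by induction from the leaves. If $\ell(u)\le n$, then $H_u^n$ is a conjunction of sentences $P_v$ with $\ell(v)<n$ and sentences $Q_v$ with $\ell(v)\le n$. This gives the last claim.
\end{proof}

\begin{lemma}\label{refuted}
Let $w$ be strong or weak, let $b=b(w)$ and let $m=\ell(b)$. Provably:
\begin{enumerate}
\item\label{rf:one} $H_b$ implies that $T+L_w$ is $m$-inconsistent;
\item\label{rf:two} if $w^\circ$ exists, $H_b$ implies that $(T)_N^{\eps(w)}+L_{w^\circ}$ is $m$-inconsistent;
\item\label{rf:three} $H_w^N\to\neg\Con_N((T)_N^{\eps(w)})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Reason in $T$ and assume $H_b$. Then $P_b$ fails, which gives Item \ref{rf:one} for $w=b$. Take $t$ and a true $\Pi_m$-sentence $\pi$ as in Lemma \ref{clock}.\ref{k:no} for $C_b$.

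Let $w$ be weak of level $n$. Its task entails $\Di_{n+1}\top$, since our formulas are guarded. So $\Di_{n+1}\top\in\Phi\cap\Gamma_w$, and $w$ has a strong child of level $n+1$. The sentence $L_w$ implies the test of that child, hence $\Con_{n+1}(T)$, hence $\mathrm I\Sigma_n$. It also implies $\neg P_w$, and therefore $\neg\rho_w$. Thus $T+L_w+\pi$ proves that some $x<\overline t$ is a proof in $T+L_w$ of a false $\Pi_{n+1}$-sentence. By Lemma \ref{facts}.\ref{f:small}, the theory $T+L_w$ refutes each of these $t$ cases. This proves Item \ref{rf:one}.

Similarly, $T+L_{w^\circ}+\pi$ proves that $\Con_N((T)_N^\delta)$ fails for some $\delta\prec\eps(w)$ with code below $\overline t$. Each of these cases contradicts an axiom of $(T)_N^{\eps(w)}$. This proves Item \ref{rf:two}.

The sentence $H_w^N$ is equivalent to $L_w\vee L_{w^\circ}$, or to $L_w$ if $\eps(w)=0$, and it implies $H_b$. So by the first two items it implies that $(T)_N^{\eps(w)}+H_w^N$ is $N$-inconsistent. Item \ref{rf:three} follows by Lemma \ref{almost}.\ref{al:in}.
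\end{proof}

We shall use the following consequence. Suppose that $u\ne o$, that $\ell(u)\le n<N$, and that $v\in\Cone_n(u)$ is not visible from $u$. Then $b(v)=b(u)$, and this node has level at most $n$. Hence, provably,
\begin{equation}\label{invisible}
H_u\to\neg\Con_n(T+L_v).
\end{equation}

\subsection{The truth lemma}

We interpret each variable $z$, of either sort, by the sentence
\[
z^*:=L_o\vee\bigvee\{L_v:v\ne o,\ z\in\Gamma_v\}.
\]
For strong or weak $v$ put
\[
U_v:=T+L_v+\{C_{b(v)}(\overline x):x\in\mathbb N\}.
\]
If $v$ is strong, then Lemma \ref{clock}.\ref{k:yes} shows that provably
\begin{equation}\label{alive}
P_v\to\Con_{\ell(v)}(U_v).
\end{equation}

\begin{lemma}\label{truth}
For each $\chi\in\Phi$ the following hold.
\begin{enumerate}
\item[\textup{(a)}] Let $\chi$ be sentential or a variable, and let $w\ne o$. If $\chi\in\Gamma_w$, then provably $L_w\to\chi^*$. Otherwise provably $L_w\to\neg\chi^*$.
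\item[\textup{(b)}] Let $v$ be strong or weak, and let $\chi\in\Gamma_v$ be a subformula of $\theta_v$. Then provably $\chi^*\subseteq U_v$.
\item[\textup{(c)}] Let $\ell(u)\le n<N$, let $v\in\Cone_n(u)$ be visible from $u$, and let $\chi\notin F_u(v)$. Then provably $H_u^{n+1}\to\neg\Con_n(\chi^*+L_v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the number of connectives in $\chi$, counting each $\nabla$ twice. Thus $\Di_k\theta$ is treated before $\nabla_k\theta$.

Whenever (a) applies to $\chi$, it implies (b) and (c), since $\Gamma_v\subseteq F_u(v)$. Part (a) for variables, $\top$ and the Boolean connectives follows from Lemma \ref{partition} and the primeness of $\Gamma_w$. Parts (b) and (c) pass to conjunctions and disjunctions, because $\Gamma_v$ is prime, $F_u(v)$ is a filter, and Lemma \ref{facts}.\ref{f:add} holds. Five cases remain.

\medskip
\emph{Part (a) for $\chi=\Di_n\theta$.} Let $u=w|n$. This node is strong or weak, and $L_w$ implies $H_u^{n+1}$. The nodes after $u$ on the path to $w$ have level above $n$. So $\chi\in\Gamma_w$ iff $\chi\in\Gamma_u$, by Lemma \ref{canonical}.\ref{c:same}.

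If $\chi\in\Gamma_u$, then $u$ has a strong child $v$ of level $n$ with task $\theta$. Now $H_u^{n+1}$ implies $P_v$, so it implies $\Con_n(\theta^*)$ by \eqref{alive} and (b) for $\theta$.

If $\chi\notin\Gamma_u$, then Lemma \ref{visible} with $a=u$ shows that $\theta\notin F_u(v)$ for all visible $v\in\Cone_n(u)$. Apply (c) for $\theta$ to the visible nodes of this cone and \eqref{invisible} to the others. We find that $H_u^{n+1}$ implies $\neg\Con_n(\theta^*+H_u^n)$. It also implies $H_u^n$, so it implies $\neg\Con_n(\theta^*)$ by Lemma \ref{almost}.\ref{al:in}.

\medskip
\emph{Part (b) for $\chi=\nabla_k\theta$.} Let $a=v|k$ and $b=b(v)$. The nodes after $a$ on the path to $v$ have level above $k$.

Suppose first that $b$ is one of them. By Lemma \ref{canonical} we have $\nabla_k\theta\in\Gamma_b$, so the label of the parent of $b$ contains $\Di_k\theta$, and so $\Di_k\theta\in\Gamma_v$. By (a), $L_v$ implies $\Con_k(\theta^*)$. The claim follows from the soundness of $\Di_k\theta\vdash\nabla_k\theta$.

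Otherwise all these nodes are weak. Then $b(a)=b$, the task $\theta_v$ is a subformula of $\theta_a$, and $\chi\in\Gamma_a$ by Lemma \ref{canonical}.\ref{c:up}. So $a$ has a weak child $c$ of level $k$ with task $\theta$, and $b(c)=b$. The sentence $L_v$ implies $H_a^{k+1}$, hence $P_c$, hence $\rho_c$.

Reason in $T$, and let $\pi$ be a $\Pi_{k+1}$-theorem of $\theta^*$. By (b) for $\theta$, it is a theorem of $U_c$. So for some $x$ the theory $T+L_c$ proves $C_b(\overline x)\to\pi$. We write this sentence in $\Pi_{k+1}$ form and let $y$ be its proof. The theory $U_v$ proves $\rho_c$ and $C_b(\overline y)$, so it proves $C_b(\overline x)\to\pi$. It also proves $C_b(\overline x)$, and therefore $\pi$.

\medskip
\emph{Part (c) for $\chi=\nabla_k\theta$.} Suppose first that $k<n$. Then $u\ne o$, because $\Cone_n(o)=\{o\}$ for $n>0$. Since $\chi\notin\Gamma_v$, we have $\Di_k\theta\notin\Gamma_v$. By Lemma \ref{canonical}.\ref{c:same}, no label in $\Cone_n(u)$ contains $\Di_k\theta$. So by (a), $H_u^{n+1}$ implies $\neg\Con_k(\theta^*)$. It then implies $\neg\Con_n(\chi^*)$, by the soundness of $\Di_n\nabla_k\theta\vdash\Di_k\theta$.

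Now let $k\ge n$ and $a=v|k$. Then $a\ne o$, the node $a$ is $u$ or a descendant of $u$, and $v\in\Cone_k(a)\subseteq\Cone_n(u)$. We claim that $\theta\notin F_u(v')$ for all visible $v'\in\Cone_k(a)$. Suppose otherwise, and apply Lemma \ref{visible}.
\begin{itemize}
\item If $a$ is visible, we get $\nabla_k\theta\in F_u(a)$. The nodes after $a$ on the path to $v$ have level above $k$, so $\nabla_k\theta\in F_u(v)$ by the definition of these filters.
\item If $a$ is not visible, we get $\Di_k\theta\in\Gamma_a$. Hence $\Di_k\theta\in\Gamma_v$ by Lemma \ref{canonical}.\ref{c:same}, and again $\nabla_k\theta\in F_u(v)$.
\end{itemize}
Both conclusions contradict the assumption on $\chi$, so the claim holds.

Apply (c) for $\theta$ to the visible nodes of $\Cone_k(a)$ and \eqref{invisible} to the others; if $u=o$, there are no others. We find that $H_u^{n+1}$ implies that $\theta^*+H_a^k$ is $n$-inconsistent. As $\chi$ is guarded, $\theta^*$ proves $\Con_k(T)$. By Lemma \ref{almost}.\ref{al:cons}, the theory $\chi^*+H_a^k$ is $n$-inconsistent as well. This suffices, since $L_v$ implies $H_a^k$.

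\medskip
\emph{Part (b) for $\chi=K_\eps$.} Here $\eps\le\eps(v)$, and $L_v$ implies $P_{v^\circ}$. The theory $U_v$ proves $C_{b(v)}(\overline\delta)$ for every $\delta$. So it proves $\Con_N((T)_N^\delta)$ for every $\delta\prec\eps$, and Lemma \ref{progfacts}.\ref{p:single} gives the claim.

\medskip
\emph{Part (c) for $\chi=K_\eps$.} Suppose first that $v=w^\circ$, where $w$ is not visible from $u$. Then $u\ne o$, $b(w)=b(u)$ and $F_u(v)=\Gamma_v$. By Lemma \ref{residual}.\ref{r:below} we have $\eps\ge\eps(w)$. So the claim follows from Lemma \ref{refuted}.\ref{rf:two}.

Otherwise let $w$ be the parent of $v$ if $v$ is residual, and let $w=v$ if it is not. In both cases $K_{\eps(w)}\in F_u(v)$. Hence $\eps>\eps(w)$ by Lemma \ref{constants}, and $\Con_N((T)_N^{\eps(w)})$ is an axiom of $\chi^*$. But $L_v$ implies $H_w^N$, which refutes this axiom by Lemma \ref{refuted}.\ref{rf:three}. Thus $\chi^*+L_v$ is provably inconsistent.
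\end{proof}

\subsection{Completeness and decidability}

\begin{theorem}\label{main}
Let $\varphi\vdash\psi$ be a sequent in the language of Turing progressions or, more generally, a guarded sequent. The following are equivalent.
\begin{enumerate}
\item\label{m:der} $\varphi\vdash\psi$ is derivable in $\TPL$.
\item\label{m:prov} $T$ proves $\psi^*\subseteq\varphi^*$ for every interpretation $*$.
\item\label{m:true} $\psi^*\subseteq\varphi^*$ is true for every interpretation $*$ that assigns true sentences to all variables.
\end{enumerate}
There is an algorithm that decides, given such a sequent, whether these conditions hold.
\end{theorem}

\begin{proof}
Item \ref{m:der} implies Item \ref{m:prov} by Theorem \ref{sound}, and Item \ref{m:prov} implies Item \ref{m:true} because $T$ is sound. Suppose that the sequent is not derivable, and let $*$ be the interpretation constructed above. Put
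\[
Z:=T+\{\Con_n((T)_n^\alpha):n<\omega,\ \alpha<\Lambda\}.
\]
This theory is recursively enumerable, and it is sound by transfinite induction. For $v\ne o$, the sentence $L_v$ implies $H_w^N$ for some strong or weak $w$. So $Z$ proves $L_o$, by Lemmas \ref{refuted}.\ref{rf:three} and \ref{partition}. In particular, all variables are interpreted by true sentences.

Reason in $Z$. The sentence $L_o$ implies $P_r$, so $U_r$ is consistent by \eqref{alive}. Lemma \ref{truth}(b) gives $\varphi^*\subseteq U_r$. We have $\psi\notin\Gamma_r=F_o(r)$, and $L_o$ implies $H_o^1$. So Lemma \ref{truth}(c), with $u=o$ and $n=0$, shows that $\psi^*+L_r$ is inconsistent. Since $L_r$ is an axiom of $U_r$, it follows that $\psi^*\not\subseteq\varphi^*$. As $Z$ is sound, Item \ref{m:true} fails.

This argument and soundness show that a guarded sequent is underivable if and only if $Z$ proves $\psi^*\not\subseteq\varphi^*$ for some interpretation of its finitely many variables. To decide the sequent, we search simultaneously for a derivation in $\TPL$ and for such an interpretation together with a proof in $Z$.
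\end{proof}

The logic is therefore the same for all admissible base theories $T$. Taking $\varphi=\top$ gives a theorem in the style of Solovay: for a sentential formula $A$ in the language of Turing progressions, $\top\vdash A$ is derivable if and only if $T$ proves $A^*$ for every interpretation $*$.

\section{Miscellanea}\label{sec:misc}

\subsection{The Turing--Schmerl calculus with variables}

One might hope that $\TSC$ itself stays complete when the schematic letters in its axioms and rules range over formulas with variables. Its Schmerl axioms, which concern monomial normal forms, then remain variable-free. The example from the introduction shows that this fails.

\begin{proposition}
The sequent $\md11X\wedge\md21\top\vdash\md0{\omega^\omega}X$ is derivable in $\TPL$, but not in $\TSC$ with variables.
\end{proposition}

\begin{proof}
Let $B=\Di_1X$. The left side entails $X$ and $B\wedge\md21\top$. By Axiom \ref{a:low} the latter is equivalent to $\md21B$. This entails $B\wedge\nabla_1\Di_2B$, which is equivalent to $\md1\omega B$ by Axiom \ref{a:sch}. So the left side entails $X\wedge\nabla_0\md1\omega B$, and this is equivalent to the right side, again by Axiom \ref{a:sch}.

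For underivability, take the Lindenbaum algebra of $\TSC$ and adjoin a new top element that is fixed by all modalities. Interpret $\top$ by the new top and $X$ by the old one. Variable-free formulas now evaluate to the new top, so the Schmerl axioms hold. Each instance of another axiom or rule either is an instance in the old algebra or holds trivially.

The sequent evaluates to $\md11\top\vdash\md0{\omega^\omega}\top$ in the old algebra. This is not derivable in $\TSC$. Otherwise $(\EA^+)_1^1$ would prove the consistency of $(\EA^+)_0^\omega$, against Proposition \ref{schmerl} and G\"odel's second theorem.
\end{proof}

\subsection{The role of the conservativity operators}

Derivations of sequents in the language of Turing progressions may pass through formulas with $\nabla$. We have not given an axiomatization that avoids these operators, nor a strictly positive one for the strictly positive sequents. Theorem \ref{main} also makes no completeness claim for unguarded sequents. The guard is used to supply induction in Lemma \ref{refuted} and to apply Lemma \ref{almost}.\ref{al:cons}. It costs nothing for Turing progressions, since Axiom \ref{a:sch} and Lemma \ref{epsilon} produce only guarded occurrences of $\nabla$.

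\end{document}
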